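\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hgf}[3]{\widetilde{F}\left(\begin{matrix}#1\\#2\end{matrix};#3\right)}
\newcommand{\rhgf}[3]{\widetilde{F}_{\mathrm{red}}\left(\begin{matrix}#1\\#2\end{matrix};#3\right)}

\title[An Exact Point Count for Monomial Deformations]{An Exact Point Count for
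Monomial Deformations and Their Hypergeometric Zeta Factors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of Miyatani's theorem, which factors the zeta
functions of certain generalizations of the Dwork family by means of
hypergeometric functions over finite fields. The original proof counts rational
points up to error terms and removes these by the theory of weights. We count
the points exactly, using only classical identities for Gauss sums and one
inclusion--exclusion. The proof also covers the singular members of the family.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction.}

When the periods of a family of varieties are hypergeometric, its numbers of
points over finite fields can often be written with the finite hypergeometric
functions of Greene \cite{Greene} and Katz \cite{KatzESDE}. The standard example
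in higher dimension is the Dwork family, which was studied through character
sums by Koblitz \cite{Koblitz} and through $\ell$-adic sheaves by Katz
\cite{KatzDwork}.

Miyatani \cite{Miyatani} treated all the hypersurfaces
$X_\lambda\subset\bP^n_{\bF_q}$ of degree $n+1$ given by an equation
\[
 c_1T^{a_1}+\dots+c_{n+1}T^{a_{n+1}}-\lambda T_1\cdots T_{n+1}=0
\]
for which $X_0$ is smooth. Under congruence conditions on $q$, his main theorem
writes the non-trivial part of the zeta function of a smooth $X_\lambda$ as a
product of hypergeometric factors and an explicit factor independent of
$\lambda$. He counts points modulo terms of weight different from $n-1$. To see
that the discarded terms add up to zero, he needs two deep results: the Riemann
hypothesis for $X_\lambda$ \cite{Deligne} and the purity of hypergeometric
sheaves \cite[Theorem 8.4.2]{KatzESDE}.

We know of no other proof in this generality, but exact counts exist in
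neighbouring situations. Nakagawa \cite{Nakagawa} treats deformations of
diagonal hypersurfaces. Doran, Kelly, Salerno, Sperber, Voight and Whitcher
\cite{DKSSVW} and Davis et al.\ \cite{Davis} treat particular quartic pencils.
The work closest to ours is that of Abdelraouf \cite{Abdelraouf}, which extends
that of Beukers, Cohen and Mellit \cite{BCM}. For a hypersurface with $n+2$
monomials in an $n$-dimensional torus, he counts the points of its closure in
the toric variety of the Newton polytope. This closure is $X_\lambda$ when $X_0$
is diagonal, but in general it is a different compactification.

\vspace{10pt}

In this article, we prove Miyatani's theorem without weights or cohomology. We
expand the number of points into products of Gauss sums, and we collect the
coefficient of each product over all coordinate strata of $\bP^n$ at once. An
inclusion--exclusion (Lemma \ref{lem:matching}) shows that this coefficient has
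two parts. The first carries exactly the power of $q$ that appears when common
parameters are deleted from a hypergeometric function. The second counts perfect
matchings of a set of variables, and gives the factor independent of $\lambda$.
No error term arises, and all shapes of $X_0$ are handled together.

The expansion into Gauss sums is the classical method of Weil \cite{Weil} and
Koblitz \cite{Koblitz}. Recording deleted parameters by a power of $q$ in each
term, and obtaining that power from the boundary of a compactification, are
ideas of \cite[Theorems 1.3 and 1.5]{BCM}. They are developed in
\cite[Theorems 1.2 and 1.4]{Abdelraouf}, where the sum that we call $H_r$
already occurs. What we add is the exact evaluation of the boundary in $\bP^n$
for non-diagonal $X_0$, and its identification with Miyatani's remaining factor.
The statement in \cite{Miyatani} needs small corrections of normalization, which
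are listed in Remark \ref{rem:compare}.

\vspace{10pt}

The article is arranged as follows. Section 1 recalls Gauss sums and
hypergeometric functions. Section 2 describes the equation of $X_0$ and proves
the inclusion--exclusion lemma. In Section 3, Subsection 3.1 sets up the data of
the main theorem, Subsection 3.2 states it, and Subsection 3.3 proves it.

\subsection*{Notation.}

We fix a prime power $q$, an integer $n\geq2$ and a non-trivial additive
character $\theta\colon\bF_q\to\overline{\bQ}^\times$, and we put
$I=\{1,\dots,n+1\}$.

Let $\Gamma_r$ be the character group of $\bF_{q^r}^\times$. Its identity is
$\eps$, and $\overline\mu=\mu^{-1}$. By composition with the norm, we identify
$\Gamma_1$ with the subgroup of $\Gamma_r$ killed by $q-1$. We fix a generator
$\rho$ of $\Gamma_1$. For $\beta\mid q-1$ we put
$\varphi_\beta=\rho^{(q-1)/\beta}$, and $\mu[\varphi_\beta]$ stands for the list
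$\mu,\mu\varphi_\beta,\dots,\mu\varphi_\beta^{\beta-1}$.

The sum of the entries of a vector $v$ is written $|v|$. If $v\in\bZ^{n+1}$ and
$\mu$ is a character, then $\mu^v=(\mu^{v_1},\dots,\mu^{v_{n+1}})$. The symbol
$\ind(\cdot)$ is $1$ if the enclosed statement holds, and $0$ otherwise.

\section{Gauss Sums and Hypergeometric Functions.}

\subsection{Gauss sums.}

For $\mu\in\Gamma_1$, put $g(\mu)=-\sum_{x\in\bF_q^\times}\mu(x)\theta(x)$. Let
$g_r$ be the same sum over $\bF_{q^r}$, formed with
$\theta\circ\operatorname{Tr}_{\bF_{q^r}/\bF_q}$. We use the elementary
identities
\begin{gather}
 g(\eps)=1,\qquad g(\mu)g(\overline\mu)=\mu(-1)\,q^{\ind(\mu\neq\eps)},
 \label{eq:reflection}\\
 \theta(z)=\frac1{1-q}\sum_{\mu\in\Gamma_1}g(\overline\mu)\mu(z)
 \qquad(z\in\bF_q^\times),\label{eq:fourier}
\end{gather}
and the two relations of Davenport and Hasse \cite{DH},
\cite[Chapter 11]{BEW}: for $\mu\in\Gamma_1$,
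\begin{gather}
 g(\mu^\beta)=\mu(\beta^\beta)\prod_{b=0}^{\beta-1}
 \frac{g(\mu\varphi_\beta^b)}{g(\varphi_\beta^b)}\qquad(\beta\mid q-1),
 \label{eq:product}\\
 g_r(\mu)=g(\mu)^r\qquad(r\geq1).\label{eq:lifting}
\end{gather}
These four formulas and the Smith normal form are all that the proof quotes.

\subsection{Hypergeometric functions with reduced parameters.}

We follow the normalization of \cite{BCM}.

\begin{definition}\label{def:hgf}
Let $m\geq0$, let $A_1,\dots,A_m,B_1,\dots,B_m\in\Gamma_1$, and let
$x\in\bF_q^\times$. We put
\[
 \hgf{A_1,\dots,A_m}{B_1,\dots,B_m}{x}_{\bF_q}
 =\frac1{1-q}\sum_{\psi\in\Gamma_1}h(\psi),
\]
where
\[
 h(\psi)=\psi\big((-1)^mx\big)\prod_{k=1}^m
 \frac{g(A_k\psi)}{g(A_k)}\,\frac{g(\overline{B_k\psi})}{g(\overline{B_k})}.
\]
The function $\widetilde F_{\mathrm{red}}$ with \emph{reduced parameters} is
obtained by first deleting pairs of equal characters, one from each row, until
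the rows have nothing in common. The functions over $\bF_{q^r}$ are defined with
$q^r,\Gamma_r,g_r$ in place of $q,\Gamma_1,g$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Suppose that $A_1,\dots,A_m$ are distinct. Put $e(\mu)=1$ if $\mu$ occurs in
both rows, and $e(\mu)=0$ otherwise. Then
\[
 \rhgf{A_1,\dots,A_m}{B_1,\dots,B_m}{x}_{\bF_q}
 =\frac1{1-q}\sum_{\psi\in\Gamma_1}q^{e(\overline\psi)-e(\eps)}h(\psi).
\]
\end{lemma}

\begin{proof}
Each $\mu$ with $e(\mu)=1$ is deleted exactly once from each row. By
\eqref{eq:reflection}, this divides $h(\psi)$ by
\[
 \psi(-1)\frac{g(\mu\psi)g(\overline{\mu\psi})}{g(\mu)g(\overline\mu)}
 =q^{\ind(\mu=\eps)-\ind(\mu=\overline\psi)}.\qedhere
\]
\end{proof}

\section{Monomial Deformations and Matchings.}

\subsection{The shape of the equation.}

For $j\in I$, let $c_j\in\bF_q^\times$ and let
$T^{a_j}=\prod_{i\in I}T_i^{a_{ij}}$ be a monomial of degree $n+1$. We assume
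that $F_0=\sum_{j\in I}c_jT^{a_j}$ defines a \emph{smooth} hypersurface
$X_0\subset\bP^n_{\bF_q}$. Fix $\lambda\in\bF_q^\times$, put $c_0=-\lambda$ and
$a_0={}^{\mathrm t}(1,\dots,1)$, and let $X_\lambda$ be the hypersurface defined
by
\[
 F_\lambda=F_0-\lambda T_1\cdots T_{n+1}=\sum_{j=0}^{n+1}c_jT^{a_j}.
\]
Put $A=(a_{ij})_{i,j\in I}$ and $A'=(a_{ij}-1)_{i,j\in I}$.

The next two propositions are needed to state the theorem. They are in
\cite[Subsection 2.1]{Miyatani}, and we prove them for completeness. The
argument for the first is Miyatani's; compare also \cite{KS}.

\begin{proposition}\label{prop:shape}
The monomials can be numbered so that $T^{a_j}=T_j^nT_{\pi(j)}$ for a map
$\pi\colon I\to I$. This map is injective on $\{j\in I\mid\pi(j)\neq j\}$.
\end{proposition}

\begin{proof}
For each $i$, some monomial of $F_0$ is divisible by $T_i^n$, because otherwise
$F_0$ vanishes to order at least two at the $i$-th coordinate point. As
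$2n>n+1$, no monomial serves two values of $i$. This gives the numbering.

Suppose that $\pi(j)=\pi(k)=i$ with $i,j,k$ distinct. Let $L$ be the line
defined by $T_l=0$ for $l\neq j,k$. Modulo the square of the ideal of $L$, we
have $F_0\equiv T_i(c_jT_j^n+c_kT_k^n)$. So $X_0$ is singular at any zero of
$c_jT_j^n+c_kT_k^n$ in $L(\overline{\bF}_q)$, a contradiction.
\end{proof}

We keep this numbering. Thus the $i$-th row of $A$ has the diagonal entry
$a_{ii}\geq2$ and at most one other non-zero entry, which is a $1$.

\begin{proposition}\label{prop:alpha}
The kernel of $A'$ on $\bZ^{n+1}$ is generated by one vector
$\bal={}^{\mathrm t}(\alpha_1,\dots,\alpha_{n+1})$ with positive entries.
\end{proposition}

\begin{proof}
Looking at a coordinate of largest absolute value, we see that
$\|Ax\|_\infty\geq\|x\|_\infty$ for all $x\in\bQ^{n+1}$. Hence $A$ is
invertible, and $v=A^{-1}a_0$ satisfies $\|v\|_\infty\leq1$. Each row of
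$Av=a_0$ reads $a_{ii}v_i=1$ or $a_{ii}v_i=1-v_j$. This shows successively that
all $v_i\geq0$, that all $v_i\leq1/2$, and that all $v_i>0$. Adding the rows
gives $|v|=1$. Since $A'x=A(x-|x|v)$, the kernel of $A'$ on $\bQ^{n+1}$ is
$\bQ v$.
\end{proof}

We put $\alpha=|\bal|$.

\subsection{Characters and matchings.}

Let $K_r$ be the group of tuples
$\chi=(\chi_0,\dots,\chi_{n+1})\in\Gamma_r^{n+2}$ such that
\begin{equation}\label{eq:K}
 \prod_{j=0}^{n+1}\chi_j=\eps,\qquad
 \prod_{j=0}^{n+1}\chi_j^{a_{ij}}=\eps\quad(i\in I).
\end{equation}
The first equation determines $\chi_0$. By omitting $\chi_0$, we also regard
$K_r$ as the kernel of $A'$ on $\Gamma_r^{n+1}$. For $\chi\in K_r$, put
\[
 w_r(\chi)=\prod_{j=0}^{n+1}g_r(\overline{\chi_j})\chi_j(c_j),\qquad
 Z(\chi)=\{j\in I\mid\chi_j=\chi_0=\eps\},
\]
and $\delta(\chi)=\ind(Z(\chi)\neq\emptyset)$. Note that $Z(\chi)$ is empty if
$\chi_0\neq\eps$. We write $w$ for $w_1$.

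If $i\in Z(\chi)$ and $\pi(j)=i\neq j$, then the $i$-th equation of \eqref{eq:K}
reads $\chi_0\chi_i^{a_{ii}}\chi_j=\eps$, so that $j\in Z(\chi)$. Therefore
\begin{equation}\label{eq:closed}
 \pi^{-1}\big(Z(\chi)\big)\subset Z(\chi).
\end{equation}

\begin{definition}
A \emph{matching} of a subset $Z\subset I$ is a non-empty set $M$ such that $Z$
is the disjoint union of $M$ and $\pi(M)$. The set of matchings of $Z$ is
denoted by $\mathcal M(Z)$.
\end{definition}

A matching $M$ contains no fixed point of $\pi$. So $\#\pi(M)=\#M=\#Z/2$ by
Proposition \ref{prop:shape}. The following lemma replaces the theory of
weights.

\begin{lemma}\label{lem:matching}
If $Z\subset I$ is non-empty and $\pi^{-1}(Z)\subset Z$, then
\[
 \sum_{V\subset Z}(-1)^{\#V}(1-q)^{\#(\pi^{-1}(V)\setminus V)}
 =\sum_{M\in\mathcal M(Z)}q^{\#M}.
\]
\end{lemma}

\begin{proof}
Expand the power of $1-q$ as the sum of $(-q)^{\#M}$ over the subsets $M$ of
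$\pi^{-1}(V)\setminus V$. These subsets lie in $Z$, so the left-hand side
becomes
\[
 \sum_{M\subset Z}(-q)^{\#M}\sum_{\pi(M)\subset V\subset Z\setminus M}(-1)^{\#V}.
\]
The inner sum is zero unless $\pi(M)=Z\setminus M$. In that case $M$ is a
matching, and the inner sum is $(-1)^{\#M}$.
\end{proof}

\section{The Factors of the Zeta Function.}

\subsection{Data entering the main theorem.}

Let $d_1,\dots,d_n$ be the non-zero entries of the Smith normal form of $A'$,
and let $d$ be their product. This normal form provides a basis
$b_1,\dots,b_n,\bal$ of $\bZ^{n+1}$ such that the elements of $K_r$ are, without
repetition, the products
\[
 \nu_1^{b_1}\cdots\nu_n^{b_n}\psi^{\bal}\qquad
 (\nu_k,\psi\in\Gamma_r,\ \nu_k^{d_k}=\eps).
\]

\begin{assumption}\label{asm:q}
The integers $\alpha_1,\dots,\alpha_{n+1},\alpha,d_1,\dots,d_n$ divide $q-1$.
\end{assumption}

Then every $\nu_k$ above lies in $\Gamma_1$. Hence
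$\{\psi^{\bal}\mid\psi\in\Gamma_r\}$ has index $d$ in $K_r$, and a system of
coset representatives for $r=1$ is one for every $r$. We fix such a system
$\rho^{s_0},\dots,\rho^{s_{d-1}}$, where $s_0=0$ and the vectors
$s_j=(s_{ij})_{i\in I}$ have entries in $\{0,\dots,q-2\}$.

\begin{assumption}\label{asm:s}
The numbers $t_{ij}=s_{ij}/\alpha_i$ and $t_j=|s_j|/\alpha$ are integers.
\end{assumption}

Thus each $\chi\in K_r$ is $\rho^{s_j}\psi^{\bal}$ for a unique $j$ and a unique
$\psi\in\Gamma_r$, and its components are given by
\begin{equation}\label{eq:param}
 \overline{\chi_0}=(\rho^{t_j}\psi)^\alpha,\qquad
 \chi_i=(\rho^{t_{ij}}\psi)^{\alpha_i}\quad(i\in I).
\end{equation}

\begin{notation}\label{not:data}
The following are the data of \cite[Section 3]{Miyatani}.

(i) Put $C=\alpha^\alpha\prod_{i\in I}(c_i/\alpha_i)^{\alpha_i}\in\bF_q^\times$
and $\delta_j=\delta(\rho^{s_j})$. So $\delta_j=1$ exactly when $q-1$ divides
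$|s_j|$ and some $s_{ij}$ is zero. Put
\[
 F(j)_r=q^{r(\delta_j-1)}
 \rhgf{\rho^{t_j}[\varphi_\alpha]}
 {\rho^{t_{1j}}[\varphi_{\alpha_1}],\dots,\rho^{t_{n+1,j}}[\varphi_{\alpha_{n+1}}]}
 {C\lambda^{-\alpha}}_{\bF_{q^r}}.
\]

(ii) Put $\gamma(j)_r=w_r(\rho^{s_j})$. By \eqref{eq:product}, with all
characters viewed in $\Gamma_r$, this equals
\[
 \prod_{i\in I}\left\{\rho^{s_{ij}}\Big(\frac{c_i}{\alpha_i}\Big)
 \prod_{b=0}^{\alpha_i-1}
 \frac{g_r(\rho^{-t_{ij}}\varphi_{\alpha_i}^b)}{g_r(\varphi_{\alpha_i}^b)}\right\}
 \cdot\rho^{|s_j|}\Big(\frac{\alpha}{-\lambda}\Big)
 \prod_{b=0}^{\alpha-1}
 \frac{g_r(\rho^{t_j}\varphi_\alpha^b)}{g_r(\varphi_\alpha^b)},
\]
which is the form used in \cite{Miyatani}.

(iii) For $J\subset I$, the set $S_J=J\cap\pi^{-1}(J)$ indexes the monomials of
$F_0$ that involve only the variables $T_i$ with $i\in J$. Put $m_J=\#J-\#S_J$.
Let $K(J,k)$ be the set of $\chi\in K_1$ that have exactly $n+1-2k$ non-trivial
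components, all with indices in $S_J$; in particular $\chi_0=\eps$. Put
\[
 u_r=\sum_J\sum_{k=0}^{m_J}(-1)^{m_J-k}q^{r(k-1)}\sum_{\chi\in K(J,k)}w_r(\chi),
\]
where $J$ runs over the proper subsets of $I$ with $\#J\geq(n+1)/2$ and
$S_J\neq\emptyset$.

(iv) Let $D$ be the number of subsets $J\subset I$ with $\#J=(n+1)/2$ such that
every variable occurs in some $T^{a_j}$ with $j\in I\setminus J$.
\end{notation}

\subsection{The main theorem and the plan of the proof.}

For a sequence $(f_r)_{r\geq1}$, we write
$\zeta(f_r)(T)=\exp\big(-\sum_{r\geq1}f_rT^r/r\big)$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{asm:q} and \ref{asm:s} hold, and let $\lambda$ be any
element of $\bF_q^\times$. Write the zeta function of $X_\lambda$ as
\[
 \zeta(X_\lambda,T)=\frac{P(T)^{(-1)^n}}{(1-T)(1-qT)\cdots(1-q^{n-1}T)}.
\]
Then
\[
 P(T)=\zeta(u_r)(T)\,\big(1-q^{(n-1)/2}T\big)^D\,
 \prod_{j=0}^{d-1}\zeta\big(\gamma(j)_rF(j)_r\big)(T).
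\]
\end{theorem}

This is an identity of power series. For smooth $X_\lambda$, the series $P(T)$
is the usual polynomial in $\bZ[T]$, but the proof does not use this.

\begin{remark}\label{rem:compare}
We compare Theorem \ref{thm:main} with the statement in Subsection 3.2 of the
arXiv version of \cite{Miyatani}.

(i) \emph{Hypotheses.} Assumption \ref{asm:q} is part of the setting there: it
says that the characters $\varphi_{\alpha_i},\varphi_\alpha$ exist and that
there are $d$ cosets to represent. Assumption \ref{asm:s} is the first
assumption of \cite[Subsection 3.1]{Miyatani}. We do not impose the second one,
on submatrices of $A$. Nor do we require that $X_\lambda$ be smooth or that
$C\neq\lambda^\alpha$.

(ii) \emph{Signs.} The definitions there have $-g$ in place of $g$, and
$1/(q-1)$ in place of $1/(1-q)$. This multiplies each $\gamma(j)_rF(j)_r$ by
$(-1)^{n+1}$. It does the same to $u_r$, whose terms all have $\#S_J=n+1-2k$ by
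the proof of Proposition \ref{prop:R}. For odd $n$ nothing changes. For even $n$
the literal formula would give $1/P(T)$, so our signs are forced. They also give
$\gamma(0)_r=1$, as asserted there.

(iii) \emph{The power of $q$.} The factor $q^{r(\delta_j-1)}$ is printed there
without the $r$, and without the condition that some $s_{ij}$ be zero. This
condition matters only if $q-1$ divides $|s_j|$ and $s_j$ has no zero entry. For
such a representative, omitting it makes $F(j)_r$ too large by a factor $q^r$;
compare \cite[Subsection 3.5]{Nakagawa} for the Dwork family. Such
representatives can always be avoided, by replacing $s_j$ with $s_j-t_{1j}\bal$
reduced modulo $q-1$.

(iv) \emph{The range of $J$.} The conditions $J\neq I$ and $S_J\neq\emptyset$
are implicit there. In that proof $u_r$ comes from the points with a vanishing
coordinate, and the sets with $S_J=\emptyset$ are accounted for by $D$.
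\end{remark}

We prove the theorem by comparing three sequences:
\begin{align*}
 N_r&=(-1)^{n-1}\big(\#X_\lambda(\bF_{q^r})-\#\bP^{n-1}(\bF_{q^r})\big),\\
 H_r&=\frac1{1-q^r}\sum_{\chi\in K_r}q^{r(\delta(\chi)-1)}w_r(\chi),\\
 R_r&=\sum_{\chi\in K_r}\ \sum_{M\in\mathcal M(Z(\chi))}q^{r(\#M-1)}w_r(\chi).
\end{align*}
By definition $P(T)=\zeta(N_r)(T)$, and $\zeta$ turns sums into products. So it
is enough to prove that
\[
 N_r=H_r+R_r,\qquad H_r=\sum_{j=0}^{d-1}\gamma(j)_rF(j)_r,\qquad
 R_r=u_r+Dq^{r(n-1)/2}.
\]
The first equality is the point count. The other two translate it into
Notation \ref{not:data}.

\subsection{Proof: An exact count.}

\begin{proposition}\label{prop:count}
We have $N_r=H_r+R_r$, even without Assumptions \ref{asm:q} and \ref{asm:s}.
\end{proposition}

\begin{proof}
Since $q$ is arbitrary here, we may take $r=1$. The form $F_\lambda$ has
$1+(q-1)\#X_\lambda(\bF_q)$ zeros in $\bF_q^{n+1}$, so
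\begin{equation}\label{eq:total}
\begin{split}
 \sum_{y\in\bF_q^\times}\sum_{x\in\bF_q^{n+1}}\theta\big(yF_\lambda(x)\big)
 &=q\big(1+(q-1)\#X_\lambda(\bF_q)\big)-q^{n+1}\\
 &=(-1)^nq(1-q)N_1.
\end{split}
\end{equation}
For $V\subset I$, let $\Sigma_V$ be the part of this sum in which $x_i=0$
exactly for $i\in V$. The monomials of $F_\lambda$ that vanish at such $x$ are
indexed by
\[
 V^*=\begin{cases}\emptyset&\text{if }V=\emptyset,\\
 \{0\}\cup V\cup\pi^{-1}(V)&\text{if }V\neq\emptyset.\end{cases}
\]
For each of the $n+2-\#V^*$ indices $j\notin V^*$, expand
$\theta(yc_jx^{a_j})$ by \eqref{eq:fourier} as a sum over a character $\chi_j$.
Put $\chi_j=\eps$ for $j\in V^*$. Summation over $y$ and the non-zero $x_i$ then
produces the factor $(q-1)^{n+2-\#V}$ if $\chi$ satisfies \eqref{eq:K}, and zero
otherwise. (The equations with $i\in V$ hold automatically, since then
$a_{ij}=0$ for $j\notin V^*$.) As $g(\eps)=1$, we obtain
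\[
 \Sigma_V=(-1)^{n+\#V}(1-q)^{\#V^*-\#V}
 \sum_{\substack{\chi\in K_1\\ \chi_j=\eps\ (j\in V^*)}}w(\chi).
\]
If $V\neq\emptyset$, then $\#V^*-\#V=1+\#(\pi^{-1}(V)\setminus V)$, and by
\eqref{eq:closed} the condition on $\chi$ is equivalent to $V\subset Z(\chi)$.
Summing over $V$ and using \eqref{eq:total}, we get
\[
 qN_1=\sum_{\chi\in K_1}w(\chi)\Bigg\{\frac1{1-q}
 +\sum_{\emptyset\neq V\subset Z(\chi)}
 (-1)^{\#V}(1-q)^{\#(\pi^{-1}(V)\setminus V)}\Bigg\}.
\]
It remains to see that the expression in braces equals
\[
 \frac{q^{\delta(\chi)}}{1-q}+\sum_{M\in\mathcal M(Z(\chi))}q^{\#M}.
\]
This is clear if $Z(\chi)=\emptyset$. Otherwise it follows from
\eqref{eq:closed} and Lemma \ref{lem:matching}, because the missing term
$V=\emptyset$ is $1$ and $\frac1{1-q}-1=\frac q{1-q}$.
\end{proof}

\begin{proposition}\label{prop:H}
We have $H_r=\sum_{j=0}^{d-1}\gamma(j)_rF(j)_r$.
\end{proposition}

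\begin{proof}
Fix $j$ and work over $\bF_{q^r}$. Let $h$ and $e$ be as in Definition
\ref{def:hgf} and Lemma \ref{lem:reduction}, for the argument
$C\lambda^{-\alpha}$ and the two rows of length $\alpha$ in Notation
\ref{not:data} (i). The characters in the upper row are distinct.

Let $\chi=\rho^{s_j}\psi^{\bal}$. By \eqref{eq:param}, we may apply
\eqref{eq:product} to each of the $n+2$ Gauss sums in $w_r(\chi)$. Divide the
result by its value at $\psi=\eps$. What remains is the product of the ratios of
Gauss sums in $h(\psi)$, times the value of $\psi$ at
\[
 \Big(\frac{\alpha}{-\lambda}\Big)^{\alpha}
 \prod_{i\in I}\Big(\frac{c_i}{\alpha_i}\Big)^{\alpha_i}
 =(-1)^\alpha C\lambda^{-\alpha}.
\]
Hence $w_r(\chi)=\gamma(j)_rh(\psi)$.

Again by \eqref{eq:param}, $\chi_0=\eps$ means that $\overline\psi$ occurs in
$\rho^{t_j}[\varphi_\alpha]$, and $\chi_i=\eps$ means that $\overline\psi$
occurs in $\rho^{t_{ij}}[\varphi_{\alpha_i}]$. So
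$\delta(\chi)=e(\overline\psi)$, and in particular $\delta_j=e(\eps)$. By Lemma
\ref{lem:reduction}, the $j$-th coset contributes to $H_r$ the amount
\[
 \frac{\gamma(j)_r}{1-q^r}\sum_{\psi\in\Gamma_r}q^{r(e(\overline\psi)-1)}h(\psi)
 =\gamma(j)_rF(j)_r.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:R}
We have $R_r=u_r+Dq^{r(n-1)/2}$.
\end{proposition}

\begin{proof}
If $\chi$ contributes to $R_r$, then $\chi_0=\eps$. Since $\alpha\mid q-1$,
\eqref{eq:param} gives $\psi\in\Gamma_1$. So $R_r$ is a sum over the pairs
$(\chi,M)$ with $\chi\in K_1$ and $M\in\mathcal M(Z(\chi))$.

If $Z(\chi)=I$, then $\chi$ is trivial and $w_r(\chi)=1$. The matchings of $I$
are the sets $M$ with $\#M=(n+1)/2$ and $M\cup\pi(M)=I$, that is, the
complements of the sets counted by $D$. These pairs contribute $Dq^{r(n-1)/2}$.

We match the other pairs with the terms of $u_r$. Let $(J,k,\chi)$ index such a
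term, and put $M=J\setminus S_J$, so that $\#M=m_J$. By Proposition
\ref{prop:shape}, $\pi$ maps $M$ injectively into $I\setminus J$. As $\chi$ has
$n+1-2k\leq\#S_J$ non-trivial components, we get
\[
 n+1\leq\#S_J+2k\leq\#S_J+2\#M=\#J+\#\pi(M)\leq n+1.
\]
Equality holds throughout. Thus $k=\#M$, $J=I\setminus\pi(M)$, and $M$ is a
matching of $Z(\chi)=I\setminus S_J\neq I$. The term of $u_r$ is therefore
$q^{r(\#M-1)}w_r(\chi)$, which is the term of $(\chi,M)$ in $R_r$.

Conversely, given $(\chi,M)$ with $Z(\chi)\neq I$, put $J=I\setminus\pi(M)$ and
$k=\#M$. The set $I\setminus S_J=\pi(M)\cup\pi^{-1}(\pi(M))$ contains
$\pi(M)\cup M=Z(\chi)$, and so equals $Z(\chi)$ by \eqref{eq:closed}. Hence
$J\setminus S_J=M$, and $(J,k,\chi)$ indexes a term of $u_r$. The two
constructions are inverse to each other.
\end{proof}

Propositions \ref{prop:count}, \ref{prop:H} and \ref{prop:R} together prove
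Theorem \ref{thm:main}.

\begin{remark}
By \eqref{eq:lifting}, we have $w_r(\chi)=w(\chi)^r$ for $\chi\in K_1$. So the
last proof also shows that the factor independent of $\lambda$ is a polynomial:
\[
 \zeta(u_r)(T)\big(1-q^{(n-1)/2}T\big)^D
 =\prod_{\chi\in K_1}\ \prod_{M\in\mathcal M(Z(\chi))}
 \big(1-q^{\#M-1}w(\chi)T\big).
\]
\end{remark}

\begin{example}
(i) For the Dwork family, $\pi$ is the identity and there are no matchings. Thus
$P(T)$ is the product of the hypergeometric factors alone.

(ii) Let $q=3$ and $F_0=T_1^3T_2+T_2^3T_3+T_3^3T_4+T_4^3T_1$. The group $K_1$
has two elements. The trivial one has $w=1$ and $Z=I$, with the matchings
$\{1,3\}$ and $\{2,4\}$. The other is
$(\eps,\varphi_2,\varphi_2,\varphi_2,\varphi_2)$, with $w=9$ and $Z=\emptyset$.
So $H_1=-2$ and $R_1=6$, and Proposition \ref{prop:count} gives
$\#X_\lambda(\bF_3)=13+4=17$. Indeed, the equation
$(x_1+x_3)(x_2+x_4)=\lambda x_1x_2x_3x_4$ has $35$ solutions in $\bF_3^4$.
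\end{example}

\end{document}
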